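\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\am}{\mathbin{\triangledown}}
\newcommand{\gm}{\mathbin{\#}}
\newcommand{\hm}{\mathbin{!}}
\newcommand{\sm}{\mathbin{\sigma}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Operator log-convex functions\\ and boundedness at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ando and Hiai proved that a continuous nonnegative function $f$ on $(0,\infty)$ is
operator monotone decreasing if and only if $f((A+B)/2)\le f(A)\sm f(B)$ for some, or
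equivalently every, symmetric operator mean $\sigma$ other than the arithmetic mean.
We give a short proof of this theorem that needs no integral representation or
differentiability of $f$. Its log-concave counterpart is also treated.
\end{abstract}

\section*{Introduction}

Operator monotone and operator convex functions go back to L\"owner \cite{L} and Kraus
\cite{K}. Hansen and Pedersen \cite{HP} approached them through operator inequalities,
and Kubo and Ando \cite{KA} built on them a theory of operator means. We refer to
\cite{An,Bh} for background.

With the arithmetic mean $\triangledown$ and the geometric mean $\#$, log-convexity has
the operator form $f(A\am B)\le f(A)\gm f(B)$. Aujla, Rawla and Vasudeva \cite{ARV}
showed that positive operator monotone decreasing functions satisfy this inequality.
Ando and Hiai \cite[Theorem 2.1]{AH} proved the converse, even with $\#$ replaced by an
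arbitrary symmetric operator mean $\sigma\ne\triangledown$. See \cite{Ch,KY} for later
developments. For the harmonic mean the converse is easy, since the inequality then says
that $1/f$ is operator concave (see also \cite{BU}). For a general $\sigma$, the only
proof we know is the original one. It starts from the integral representation of the
operator convex function $f$ and excludes three possible kinds of growth at infinity.
Each is excluded by passing to a limit of $f(cx)/f(c)$ as $c\to\infty$ and applying a
lemma on means of projections. One of the three limits has to be constructed along a
subsequence on the algebraic numbers, and then extended by approximation.

In this note the representation and all three cases are replaced by one estimate.
Testing the hypothesis on a pair of $2\times2$ matrices, we find constants $\theta<1$ and
$C$ such that
\[
f(x)\le\theta f(y)+\frac{Cy}{y-x},\qquad 1\le x<y.
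\]
This forces $f$ to be bounded on $[1,\infty)$. The theorem then follows because a bounded
convex sequence cannot increase.

Several ingredients are borrowed. The use of two rank one projections, and the
observation that $1\sm0<1/2$, come from \cite[Lemma 2.2]{AH}. Averaging a matrix with its
reflection is the familiar pinching device (see \cite{Da,HP,BU}). The passage from the
above estimate to boundedness is a version of an absorption lemma from elliptic
regularity theory \cite[Lemma 1.1]{GG}. The last step is a known result, stated by
Uchiyama \cite{Uc}. We prove each of these in the form needed. Our contribution is the
estimate and the route through it.

Section 1 lists the standard facts that we assume. Section 2 contains the proof of the
theorem, followed by that of its log-concave counterpart. Section 3, which is not needed
for either, deals with three further conditions for which the three-case argument is
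repeated in \cite{AH}.

\section{Operator log-convex functions: preliminaries}

Fix an infinite-dimensional separable Hilbert space $\cH$. We write $B(\cH)^+$ for its
bounded positive operators and $B(\cH)^{++}$ for the invertible ones among them. A
$2\times2$ matrix $A$ is identified with $A\otimes I$ acting on
$\mathbb{C}^2\otimes\cH\cong\cH$.

Let $f$ be real and continuous on $(0,\infty)$. It is \emph{operator monotone} if
$f(A)\le f(B)$ whenever $A\le B$ in $B(\cH)^{++}$, and \emph{operator monotone
decreasing} if $-f$ has this property. With $A\am B:=(A+B)/2$, it is \emph{operator
convex} if $f(A\am B)\le f(A)\am f(B)$ on $B(\cH)^{++}$, and \emph{operator concave} if
the reverse inequality holds. By continuity, these mid-point definitions agree with the
usual ones.

An \emph{operator mean} $\sigma$ is given by a continuous operator monotone function
$h\ge0$ on $[0,\infty)$ with $h(1)=1$, through
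\begin{equation}\label{F-1.1}
X\sm Y:=X^{1/2}h(X^{-1/2}YX^{-1/2})X^{1/2},\qquad X,Y\in B(\cH)^{++}.
\end{equation}
For $X,Y\in B(\cH)^+$, it is the strong limit of $(X+\eps I)\sm(Y+\eps I)$ as
$\eps\searrow0$. The functions $(1+x)/2$, $\sqrt x$ and $2x/(1+x)$ give $\triangledown$,
$\#$ and the harmonic mean $X\hm Y=(X^{-1}\am Y^{-1})^{-1}$. A mean is \emph{symmetric}
if $X\sm Y=Y\sm X$, which amounts to $h(x)=xh(1/x)$ for $x>0$.

We take the following textbook facts as known. They are used in \cite{AH} as well.
\begin{itemize}
\item[(F1)] An operator mean is non-decreasing in each variable, and $X\sm X=X$
\cite{KA}.
\item[(F2)] If $\sigma$ is symmetric, then $X\hm Y\le X\sm Y\le X\am Y$ for
$X,Y\in B(\cH)^+$ \cite{KA}.
\item[(F3)] A nonnegative operator monotone function on $(0,\infty)$ is operator concave
(\cite[Theorem 2.5]{HP}, \cite[V.2.5]{Bh}). In particular, the function $h$ in
\eqref{F-1.1} is concave.
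\end{itemize}

\section{Operator monotony, boundedness, and operator means}

Here is the main theorem of Ando and Hiai \cite[Theorem 2.1]{AH}, with their labels.

\begin{theorem}\label{T-2.1}
For a continuous function $f:(0,\infty)\to[0,\infty)$ and a symmetric operator mean
$\sigma$, consider the inequality
\begin{equation}\label{F-2.1}
f(A\am B)\le f(A)\sm f(B),\qquad A,B\in B(\cH)^{++}.
\end{equation}
These four statements are equivalent:
\begin{itemize}
\item[\rm(a1)] $f$ is operator monotone decreasing;
\item[\rm(a2)] \eqref{F-2.1} holds for every symmetric $\sigma$;
\item[\rm(a3)] \eqref{F-2.1} holds for $\sigma=\#$, that is, $f$ is operator log-convex;
\item[\rm(a4)] \eqref{F-2.1} holds for some symmetric $\sigma\ne\triangledown$.
\end{itemize}
\end{theorem}

The proof rests on three short lemmas.

\begin{lemma}\label{L-2.2}
For every symmetric operator mean $\sigma\ne\triangledown$ there are $\theta\in(0,1)$
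and $K>0$ such that
\[
X\sm Y\le\theta\,(X\am Y)+K\,(X\hm Y),\qquad X,Y\in B(\cH)^{++}.
\]
\end{lemma}

\begin{proof}
We have $h(0)<1/2$. Otherwise concavity and (F2) would give $h(x)=(1+x)/2$ on $[0,1]$,
and then everywhere by symmetry. Fix $\theta\in(2h(0),1)$. The inequality
\[
h(x)\le\theta\,\frac{1+x}{2}+K\,\frac{2x}{1+x}
\]
holds near $0$ thanks to the first term, and on the rest of $[0,1]$ if $K$ is large. By
the symmetry of the three means it holds for all $x>0$. Now apply \eqref{F-1.1}.
\end{proof}

\begin{lemma}\label{L-2.3}
Let $f:(0,\infty)\to[0,\infty)$ be continuous. If \eqref{F-2.1} holds for some symmetric
$\sigma\ne\triangledown$ and all positive definite $2\times2$ matrices, then $f$ is
bounded on $[1,\infty)$.
\end{lemma}

\begin{proof}
Let $1\le x<y$, and write $x=p+qy$ with $p:=(y-x)/(y-1)\in(0,1]$ and $q:=1-p$. Put
\[
P_\pm:=\begin{bmatrix}q&\pm\sqrt{pq}\\ \pm\sqrt{pq}&p\end{bmatrix},\qquad
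A_\pm:=(I-P_\pm)+yP_\pm.
\]
The $P_\pm$ are projections, so $\ffi(A_\pm)=\ffi(1)(I-P_\pm)+\ffi(y)P_\pm$ for any
function $\ffi$. Hence
\[
\ffi(A_+)\am\ffi(A_-)\ \text{ is diagonal, with $(1,1)$-entry }\ p\ffi(1)+q\ffi(y).
\]
Let $g:=f+1$. By \eqref{F-2.1}, (F1) and Lemma \ref{L-2.2},
\[
f(A_+\am A_-)\le g(A_+)\sm g(A_-)
\le\theta\bigl(g(A_+)\am g(A_-)\bigr)+K\bigl(g(A_+)\hm g(A_-)\bigr).
\]
Taking $\ffi$ to be the identity function, $g$ and $1/g$, we read off the
$(1,1)$-entries:
\[
f(x)\le\theta\bigl(pg(1)+qg(y)\bigr)+K\Bigl(\frac{p}{g(1)}+\frac{q}{g(y)}\Bigr)^{-1}
\le\theta f(y)+g(1)+\frac{Kg(1)}{p}.
\]
With $C:=(1+K)g(1)$, this gives
\begin{equation}\label{F-2.2}
f(x)\le\theta f(y)+\frac{Cy}{y-x},\qquad 1\le x<y.
\end{equation}

Now fix $\rho\in(\theta,1)$. Given $t\ge1$, let $M$ be the maximum of $(2t-x)f(x)$ over
$1\le x\le2t$. Choose $x<2t$ at which it is attained, and define $y\in(x,2t)$ by
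$2t-y=\rho(2t-x)$. Then $y-x=(1-\rho)(2t-x)$, so multiplying \eqref{F-2.2} by $2t-x$
yields
\[
M\le\frac{\theta}{\rho}\,(2t-y)f(y)+\frac{Cy}{1-\rho}
\le\frac{\theta}{\rho}\,M+\frac{2Ct}{1-\rho}.
\]
Therefore
\[
f(t)\le\frac Mt\le\frac{2C}{(1-\rho)(1-\theta/\rho)},
\]
and this bound does not depend on $t$.
\end{proof}

\begin{lemma}[cf.\ \cite{Uc}]\label{L-2.4}
An operator convex function $f$ on $(0,\infty)$ that is bounded above on $[1,\infty)$ is
operator monotone decreasing.
\end{lemma}

\begin{proof}
Let $A\le B$ in $B(\cH)^{++}$ and $\xi\in\cH$, and put
\[
u_n:=\ip{\xi}{f(A+n(B-A))\xi},\qquad n=0,1,2,\dots.
\]
This sequence is convex, so $u_n\ge u_0+n(u_1-u_0)$. It is bounded above, because all
the operators $A+n(B-A)$ have spectrum in one half-line $[\delta,\infty)$ with
$\delta>0$. Hence $u_1\le u_0$, and so $f(B)\le f(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-2.1}]
Assume (a4). Then $f$ is operator convex by (F2) and bounded on $[1,\infty)$ by Lemma
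\ref{L-2.3}. So Lemma \ref{L-2.4} gives (a1).

For (a1) $\Rightarrow$ (a2) we follow \cite{ARV,AH}. For $\eps>0$, the positive function
$1/(f+\eps)$ is operator monotone, hence operator concave by (F3). Inverting the
concavity inequality and using (F2), we get
\[
f(A\am B)+\eps I\le(f(A)+\eps I)\hm(f(B)+\eps I)\le(f(A)+\eps I)\sm(f(B)+\eps I)
\]
for every symmetric $\sigma$. Letting $\eps\searrow0$ gives (a2). The implications
(a2) $\Rightarrow$ (a3) $\Rightarrow$ (a4) are trivial.
\end{proof}

We turn to the log-concave counterpart \cite[Theorem 2.3]{AH}.

\begin{theorem}\label{T-2.5}
For a continuous function $f:(0,\infty)\to[0,\infty)$ and a symmetric operator mean
$\sigma$, consider the inequality
\begin{equation}\label{F-2.3}
f(A\am B)\ge f(A)\sm f(B),\qquad A,B\in B(\cH)^{++}.
\end{equation}
These four statements are equivalent:
\begin{itemize}
\item[\rm(b1)] $f$ is operator monotone;
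\item[\rm(b2)] \eqref{F-2.3} holds for every symmetric $\sigma$;
\item[\rm(b3)] \eqref{F-2.3} holds for $\sigma=\#$, that is, $f$ is operator log-concave;
\item[\rm(b4)] \eqref{F-2.3} holds for some symmetric $\sigma$ other than the harmonic
mean.
\end{itemize}
\end{theorem}

As in \cite{AH}, this reduces to Theorem \ref{T-2.1} once zeros of $f$ are excluded.
That is the purpose of \cite[Lemma 2.4]{AH}, for which we give a shorter argument.

\begin{lemma}\label{L-2.6}
If a continuous function $f:(0,\infty)\to[0,\infty)$ satisfies \eqref{F-2.3} for some
$\sigma$ and is not identically zero, then it has no zeros.
\end{lemma}

\begin{proof}
Otherwise the open set $\{f>0\}$ contains a point $b$ and has a boundary point $a>0$.
Thus $f(a)=0$, and there are $a_n\to a$ with $f(a_n)>0$. Let $D:=\diag(a,b)$, let $R_n$
be the rotation through the angle $1/n$, and put
\[
B_n:=R_n\diag(a_n,b)R_n^*,\qquad A_n:=2D-B_n.
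\]
Both sequences tend to $D$. Fix $n$ so large that $a_n\ne b$, $A_n$ is positive definite,
and $f(A_n)\ne0$. Then $B_n$ is not diagonal, so neither is $A_n$. Since $f(B_n)$ is
invertible, $f(B_n)\ge\delta f(A_n)$ for some $\delta\in(0,1]$. By \eqref{F-2.3} and (F1),
\[
\diag(0,f(b))=f(A_n\am B_n)\ge f(A_n)\sm f(B_n)\ge\delta f(A_n)\ge0.
\]
Hence $f(A_n)=\diag(0,c)$ with $c>0$. But $A_n$ commutes with $f(A_n)$, so $A_n$ is
diagonal, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-2.5}]
(F3) and (F2) give (b1) $\Rightarrow$ (b2), and (b2) $\Rightarrow$ (b3) $\Rightarrow$
(b4) is trivial. Assume (b4). By Lemma \ref{L-2.6} we may suppose that $f>0$. The adjoint
$X\mathbin{\sigma^*}Y:=(X^{-1}\sm Y^{-1})^{-1}$ is the symmetric mean given by
$1/h(1/x)$. It differs from $\triangledown$ because $\sigma$ is not the harmonic mean.
Inverting \eqref{F-2.3} shows that $1/f$ satisfies \eqref{F-2.1} with $\sigma^*$. By
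Theorem \ref{T-2.1}, $1/f$ is operator monotone decreasing, which gives (b1).
\end{proof}

\begin{remark}\label{R-2.7}
The proof of (a4) $\Rightarrow$ (a1) works in each fixed dimension $n\ge2$. If
\eqref{F-2.1} holds for some symmetric $\sigma\ne\triangledown$ and all positive definite
$n\times n$ matrices, then $f$ reverses the order on those matrices. Indeed, taking direct
sums with $I_{n-2}$ gives the hypothesis of Lemma \ref{L-2.3}, and the proof of Lemma
\ref{L-2.4} stays in dimension $n$. For $n=1$ the statement fails, as $f(x)=e^x$ and
$\sigma=\#$ show.
\end{remark}

\section{Three further conditions}

Theorem 3.1 of \cite{AH} lists nine more conditions equivalent to (a1). The three-case
argument is invoked there for the three below, and it can again be avoided.

\begin{proposition}\label{P-3.1}
For a continuous function $f:(0,\infty)\to(0,\infty)$, condition {\rm(a1)} is equivalent
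to each of the following:
\begin{itemize}
\item[\rm(a9)] $\ip{\xi}{f(A)\xi}$ is a convex function of
$(A,\xi)\in B(\cH)^{++}\times\cH$;
\item[\rm(a10)] $f$ is operator convex and $\log f$ is convex;
\item[\rm(a12)] $f$ is operator convex and non-increasing.
\end{itemize}
\end{proposition}

\begin{proof}
As in \cite[Lemma 3.2]{AH}, we use the formula \cite[Theorem I.3]{An}
\[
\ip{\xi}{(X\hm Y)\xi}
=\inf\Bigl\{\frac{\ip{\xi_1}{X\xi_1}+\ip{\xi_2}{Y\xi_2}}{2}:
\frac{\xi_1+\xi_2}{2}=\xi\Bigr\},\qquad X,Y\in B(\cH)^{++}.
\]
It shows that mid-point convexity in (a9) is exactly \eqref{F-2.1} for the harmonic mean.
So (a9) $\Leftrightarrow$ (a1) by continuity and Theorem \ref{T-2.1}. Next, (a2) gives
(a10), on taking $\sigma=\triangledown$ and then $\sigma=\#$ with scalar $A,B$. Lemma
\ref{L-2.4} gives (a12) $\Rightarrow$ (a1).

It remains to prove (a10) $\Rightarrow$ (a12). For $t\ge1$ put
\[
A:=\begin{bmatrix}3+2t&0\\0&3\end{bmatrix},\quad
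B:=\begin{bmatrix}3&2\\2&3+2/t\end{bmatrix},\quad
P:=\frac1{1+t^2}\begin{bmatrix}t^2&t\\t&1\end{bmatrix}.
\]
Then $I\le B\le7I$, $P$ is a projection, and $A\am B=3(I-P)+xP$ with $x:=3+t+1/t$. Hence
\[
f(x)P\le f(A\am B)\le f(A)\am f(B).
\]
The $(2,2)$-entries give $f(x)\le(1+t^2)\max_{[1,7]}f$. Since $t\le x$ and $x$ ranges
over $[5,\infty)$, we have $f(x)=O(x^2)$ as $x\to\infty$. So the convex function $\log f$
is non-increasing, for otherwise it would grow at least linearly.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An}
T. Ando, \emph{Topics on Operator Inequalities}, Lecture notes, Hokkaido University,
Sapporo, 1978.

\bibitem{AH}
T. Ando and F. Hiai, Operator log-convex functions and operator means,
\emph{Math. Ann.} {\bf350} (2011), 611--630; arXiv:0911.5267.

\bibitem{ARV}
J. S. Aujla, M. S. Rawla and H. L. Vasudeva, Log-convex matrix functions,
\emph{Univ. Beograd. Publ. Elektrotehn. Fak. Ser. Mat.} {\bf11} (2000), 19--32.

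\bibitem{Bh}
R. Bhatia, \emph{Matrix Analysis}, Springer, New York, 1997.

\bibitem{BU}
L. G. Brown and M. Uchiyama, Some results on strongly operator convex functions and
operator monotone functions, arXiv:1712.07205.

\bibitem{Ch}
P. Chansangiam, Characterizations of operator monotonicity via operator means and
applications to operator inequalities, arXiv:1506.06922.

\bibitem{Da}
C. Davis, A Schwarz inequality for convex operator functions,
\emph{Proc. Amer. Math. Soc.} {\bf8} (1957), 42--44.

\bibitem{GG}
M. Giaquinta and E. Giusti, On the regularity of the minima of variational integrals,
\emph{Acta Math.} {\bf148} (1982), 31--46.

\bibitem{HP}
F. Hansen and G. K. Pedersen, Jensen's inequality for operators and L\"owner's theorem,
\emph{Math. Ann.} {\bf258} (1982), 229--241.

\bibitem{KY}
M. Kirihata and M. Yamashita, Strengthened convexity of positive operator monotone
decreasing functions, \emph{Math. Scand.} (2020); arXiv:1902.07941.

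\bibitem{K}
F. Kraus, \"Uber konvexe Matrixfunktionen, \emph{Math. Z.} {\bf41} (1936), 18--42.

\bibitem{KA}
F. Kubo and T. Ando, Means of positive linear operators,
\emph{Math. Ann.} {\bf246} (1980), 205--224.

\bibitem{L}
K. L\"owner, \"Uber monotone Matrixfunktionen, \emph{Math. Z.} {\bf38} (1934), 177--216.

\bibitem{Uc}
M. Uchiyama, Operator monotone functions, positive definite kernels and majorization,
\emph{Proc. Amer. Math. Soc.} {\bf138} (2010), 3985--3996.

\end{thebibliography}

\end{document}
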